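\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,amscd}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tU}{\tilde{U}}
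\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Skew Howe duality via differential forms]{Categorical geometric skew Howe duality via differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cautis, Kamnitzer and Licata that the two-step minuscule convolution varieties in the affine Grassmannian of $GL_m$ carry a geometric categorical $\fsl_2$ action. The kernels and their convolutions are written as Koszul complexes of differential forms on smooth projective varieties. The commutator relation then comes from the fact that two of these varieties have a common blow-up. The $\fsl_2$ relations are obtained directly as isomorphisms of complexes.
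\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the geometric categorification of skew Howe duality found by Cautis, Kamnitzer and Licata \cite{CKL}. The $\fsl_2$ weight spaces of $\Lambda^N(\C^2 \otimes \C^m)$ are the products $\Lambda^k \C^m \otimes \Lambda^l \C^m$ with $k+l=N$. Each of them is the cohomology of a smooth projective variety $Y(k,l)$, a convolution of two minuscule orbits in the affine Grassmannian. The main theorem of \cite{CKL} says that certain explicit kernels $\sE^{(r)}, \sF^{(r)}$ lift the action of $\fsl_2$ to the derived categories of coherent sheaves on these varieties. Through a construction going back to Chuang and Rouquier \cite{CR}, it yields equivalences $D(Y(k,l)) \cong D(Y(l,k))$ which categorify the R-matrix. It is also the input for the actions on cotangent bundles of Grassmannians \cite{CKL1} and on quiver varieties \cite{CKL3}.

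Our purpose is to give a simple and self-contained proof of this theorem (Theorem \ref{thm:main}), for all $m$ and $N$, with the original kernels, deformations and equivariant shifts.

\subsection{The commutator and differential forms}

The difficult point is the comparison of $\sE * \sF$ with $\sF * \sE$. One of the two fibre products which compute these convolutions is in general reducible and of excess dimension. In \cite[Section 6.3]{CKL} it is modified and then treated one component at a time. This requires several resolutions and a proof that three auxiliary varieties have rational singularities.

We avoid the geometry of these fibre products altogether. To a smooth projective $GL_N$-variety $P$ over a product of two Grassmannians of $\C^N$ we attach a kernel $K(P)$, built from the complex $(\Omega^\bullet_P, \theta \wedge)$ of a tautological one-form $\theta$. Up to a shift, $\sE * \sF$ and $\sF * \sE$ are the kernels attached to the smooth varieties
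$$P_+ = \{ S, S' \subset T \subset \C^N \} \quad \text{and} \quad P_- = \{ R \subset S, S' \subset \C^N \},$$
where $R,S,S',T$ have dimensions $k-1,k,k,k+1$. Blowing up the locus $S=S'$ in $P_+$ or in $P_-$ gives the same variety, and the forms which vanish on the centre of a blow-up are not affected by it. So there are two exact triangles
$$\sJ \to \sE * \sF \to \sB_+ \quad \text{and} \quad \sJ \to \sF * \sE \to \sB_-$$
with the same first term, in which $\sB_+$ and $\sB_-$ are sums of $l$ and $k$ shifted copies of $\sO_\Delta$. The commutator relation follows from these triangles by comparing degrees.

Besides base change, duality and the Krull--Schmidt property, the proof uses only the Hodge cohomology of Grassmannians and a computation in one chart of the blow-up of a point. It gives the $\fsl_2$ relations as isomorphisms of complexes. In \cite{CKL} they are first obtained on cohomology sheaves and then lifted by the deformation argument of \cite{CKL1}.

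\subsection{Relation to earlier work}

The closest work is that of Cautis, Dodd and Kamnitzer \cite{CDK}. Following a suggestion of Bezrukavnikov, they use filtered $\mathcal{D}$-modules and Saito's mixed Hodge modules to relate the action on cotangent bundles of Grassmannians to the constructible action of Zheng \cite{Zh}, which categorifies a construction of \cite{BLM}. On cotangent bundles our $K(P)$ is, up to a twist, Laumon's formula \cite{La} for the associated graded of the $\mathcal{D}$-module direct image of $\sO_P$. Lemma \ref{lem:kernels} and Proposition \ref{prop:conv} are elementary counterparts of results in \cite{CDK}. Our point is that the relations can be proved on the Koszul complexes themselves, with no $\mathcal{D}$-modules and no decomposition theorem.

Comparing two compositions of Hecke correspondences through a space of quadruples is an idea developed by Negu\c{t} \cite{N} and Zhao \cite{Z}; a space of this kind also occurs in \cite{CKL}. Two triangles with a common term appear in the work of Jiang and Zong \cite{JZ} on Clifford relations. In \cite{Z,JZ} one blows up derived fibre products of the correspondences, whereas we only blow up the smooth varieties $P_\pm$ along smooth centres. The behaviour of differential forms under such a blow-up is classical \cite{G,GN}, and we include the proof.

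The passage between the affine Grassmannian and nilpotent matrices is due to Lusztig \cite{Lu} and was developed in \cite{MV,CK}. Dumanski and Krylov \cite{DK} use it to construct functors compatible with convolution, of which Lemma \ref{lem:transfer} is a simple variant. From \cite{CKL} we keep two devices: splitting a triangle by a vanishing which comes from adjunction, and the pushforward along a $\p^1$ bundle which ends the proof of Proposition \ref{prop:deformed}.

\subsection{Organization}
Section \ref{sec:setup} recalls the varieties and the kernels, and section \ref{sec:main} states the theorem. In section \ref{sec:prems} we construct $K(P)$ and determine how it behaves under fibre products, Grassmannian bundles and blow-ups. The axioms are verified in section \ref{sec:proofs}.

\section{Geometric setup}\label{sec:setup}

The objects in this section are those of \cite[Section 2]{CKL}.

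\subsection{Notation}

We work over $\C$ and all functors are derived. We use the same symbol for a vector bundle, its total space and its pullbacks. If $Y$ is a smooth variety with a $\C^\times$ action, $D(Y)$ is its bounded derived category of equivariant coherent sheaves, and $\sH^i$ denotes cohomology sheaves. We write $\{1\}$ for the twist by the character $t \mapsto t^{-1}$, and we put $\la 1 \ra := [1]\{-1\}$. For the Grassmannian $\bG(r,n)$ of $r$-planes in $\C^n$ we set
$$H^\star(\bG(r,n)) := \bigoplus_e H^{2e}(\bG(r,n),\C) \la r(n-r) - 2e \ra.$$
Thus $H^\star(\p^n) = \C\la n \ra \oplus \C \la n-2 \ra \oplus \dots \oplus \C \la -n \ra$, and $H^\star(\p^{-1}) = 0$.

The convolution $\sQ * \sP \in D(Y \times Y'')$ of kernels $\sP \in D(Y \times Y')$ and $\sQ \in D(Y' \times Y'')$ is obtained by restricting $\sP \boxtimes \sQ$ to the diagonal $\Delta \subset Y' \times Y'$ and pushing forward. For projective $Y$ and $Y'$, the adjoints of $\sP$ are the kernels $\sP_R = \sP^\vee \otimes \omega_Y[\dim Y]$ and $\sP_L = \sP^\vee \otimes \omega_{Y'}[\dim Y']$ on $Y' \times Y$. Duality for the diagonal embedding of $Y$ gives
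\begin{equation}\label{eq:adj}
\Hom(\sO_\Delta, \sP_R * \sP') \cong \Hom(\sP,\sP') \qquad \text{for } \sP, \sP' \in D(Y \times Y').
\end{equation}

\subsection{The varieties and their deformations}

Fix $m,N \ge 1$ and let $L_0 = \C[z]^m$. For $k+l=N$ let $\tY(k,l)$ be the variety of pairs consisting of $x \in \C$ and a chain of subspaces $L_0 \subset L_1 \subset L_2 \subset \C(z)^m$ with
$$\dim L_1/L_0 = k, \quad \dim L_2/L_1 = l, \quad (z-x)L_1 \subset L_0, \quad zL_2 \subset L_1.$$
Let $Y(k,l)$ be the fibre over $x=0$. (Power series are written in \cite{CKL} in place of polynomials. This does not change $Y(k,l)$, but for $x \neq 0$ one needs $z-x$ not to be a unit.) Choosing first $L_1$ and then $L_2$ exhibits $\tY(k,l)$ as a $\bG(l,m)$ bundle over $\bG(k,m) \times \bA^1$. So it is smooth and projective over $\bA^1$ with connected fibres. It is empty unless $0 \le k,l \le m$.

The group $\C^\times$ acts on $\C(z)^m$ by $(t \cdot v)(z) = v(t^2z)$, and hence on these varieties. The coordinate function $x$ satisfies $t \cdot x = t^2x$, and $z : L_2/L_0 \to L_2/L_0\{2\}$ is equivariant.

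\subsection{The functors}

For $r \ge 0$ let $W^r(k,l) \subset Y(k,l) \times Y(k+r,l-r)$ be the subvariety where $L_1 \subset L_1'$ and $L_2 = L_2'$. The functors are given by the kernels
\begin{align*}
\sE^{(r)}(k,l) &:= \sO_{W^r(k,l)} \otimes \det(L_1/L_0)^r \otimes \det(L_2/L_1')^{-r} \{rk\}, \\
\sF^{(r)}(k,l) &:= \sO_{W^r(k,l)} \otimes \det(L_1'/L_1)^{l-k-r} \{r(l-r)\}.
\end{align*}
The first goes from $Y(k+r,l-r)$ to $Y(k,l)$ and the second in the opposite direction. We drop the superscript when $r=1$.

\section{The geometric categorical $\fsl_2$ action}\label{sec:main}

\subsection{Definition}\label{se:def}

Following \cite[Section 3.1]{CKL}, consider smooth $\C^\times$-varieties $Y(\lambda)$ for $-N \le \lambda \le N$, flat equivariant deformations $\tY(\lambda) \to \bA^1$ whose parameter has weight $2$, and kernels
$$\sE^{(r)}(\lambda) \in D(Y(\lambda-r) \times Y(\lambda+r)), \qquad \sF^{(r)}(\lambda) \in D(Y(\lambda+r) \times Y(\lambda-r)),$$
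equal to $\sO_\Delta$ for $r=0$. These data are a \emph{geometric categorical $\fsl_2$ action} if the following hold.

\begin{enumerate}
\item The $\Hom$ spaces of $D(Y(\lambda))$ are finite dimensional.
\item $\sE^{(r)}(\lambda)_R \cong \sF^{(r)}(\lambda)\la r\lambda \ra$ and $\sE^{(r)}(\lambda)_L \cong \sF^{(r)}(\lambda)\la -r\lambda \ra$.
\item $\sH^*(\sE(\lambda+r) * \sE^{(r)}(\lambda-1)) \cong \sE^{(r+1)}(\lambda) \otimes H^\star(\p^r)$.
\item There is a kernel $\sP$ with $\sH^*(\sP) \cong \sO_\Delta \otimes H^\star(\p^{|\lambda|-1})$ such that
\begin{align*}
\sE(\lambda-1) * \sF(\lambda-1) &\cong \sF(\lambda+1) * \sE(\lambda+1) \oplus \sP \quad \text{if } \lambda \ge 0, \\
\sF(\lambda+1) * \sE(\lambda+1) &\cong \sE(\lambda-1) * \sF(\lambda-1) \oplus \sP \quad \text{if } \lambda \le 0.
\end{align*}
\item Let $i_{12}$ and $i_{23}$ be the inclusions of $Y(\lambda-2) \times Y(\lambda)$ in $Y(\lambda-2) \times \tY(\lambda)$ and of $Y(\lambda) \times Y(\lambda+2)$ in $\tY(\lambda) \times Y(\lambda+2)$. Then
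$$\sH^*(i_{23*}\sE(\lambda+1) * i_{12*}\sE(\lambda-1)) \cong \sE^{(2)}(\lambda)[-1]\{1\} \oplus \sE^{(2)}(\lambda)[2]\{-3\}.$$
\item For $\lambda \le 0$ let $I_r \subset Y(\lambda)$ be the projection of the support of $\sE^{(r)}(\lambda-r)$. If $r < r'$ and $I_r$ is non-empty, then $I_r \not\subset I_{r'}$. The same holds for $\lambda \ge 0$ with the kernels $\sE^{(r)}(\lambda+r)$.
\item Every $\sE^{(r)}(\lambda)$ and $\sF^{(r)}(\lambda)$ is a sheaf.
\end{enumerate}
The non-emptiness in (vi) is implicit in \cite{CKL}, since the kernels vanish for large $r$.

\subsection{The Main Theorem}

Put $Y(l-k) := Y(k,l)$ and $\tY(l-k) := \tY(k,l)$, the varieties of the other parity being empty. Put $\sE^{(r)}(l-k-r) := \sE^{(r)}(k,l)$ and $\sF^{(r)}(l-k-r) := \sF^{(r)}(k,l)$.

\begin{Theorem}\label{thm:main}
These data form a geometric categorical $\fsl_2$ action. Moreover, in (iv) one can take $\sP = \sO_\Delta \otimes H^\star(\p^{|\lambda|-1})$, and for all $r,s \ge 0$ we have
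$$\sE^{(s)}(\lambda+r) * \sE^{(r)}(\lambda-s) \cong \sE^{(r+s)}(\lambda) \otimes H^\star(\bG(r,r+s)),$$
and likewise for the kernels $\sF$.
\end{Theorem}

This is Theorem 3.3 of \cite{CKL} together with its Corollary 3.4. We record the standard consequence, whose deduction is the same as in \cite[Section 4.1]{CKL}.

\begin{Corollary}
There is an equivalence $D(Y(k,l)) \cong D(Y(l,k))$ which acts on Grothendieck groups by the quantum Weyl group element.
\end{Corollary}
\begin{proof}
The main theorem of \cite{CKL1} extends any geometric categorical $\fsl_2$ action to a strong one. For $\lambda \ge 0$, the main theorem of \cite{CKL2} then says that the Rickard complex with terms $\sF^{(\lambda+s)} * \sE^{(s)} \la -s \ra$ has a unique iterated cone, which gives an equivalence $D(Y(\lambda)) \to D(Y(-\lambda))$ lifting that element.
\end{proof}

Neither of these two results is used in the proof of Theorem \ref{thm:main}.

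\section{Preliminaries}\label{sec:prems}

In this section we construct the kernels $K(P)$ and prove three rules for computing them: Proposition \ref{prop:conv} and Lemmas \ref{lem:bundle} and \ref{lem:blowup}. From now on we abbreviate $Y_a = Y(a,N-a)$ and $\tY_a = \tY(a,N-a)$. We write $W_{ab} \subset Y_a \times Y_b$ for the locus where $L_2 = L_2'$ and one of $L_1, L_1'$ contains the other.

\subsection{Passing to cotangent bundles}

Let $V = \C^N$ and $G_a = \bG(a,N)$, with trivial $\C^\times$ action, and let $d_a = \dim G_a = a(N-a)$. Consider the vector bundles over $G_a$
$$\tX_a := \{ (S,\zeta,x) \in G_a \times \End(V) \times \C : \zeta V \subset S, \ (\zeta - x)S = 0 \}, \quad X_a := \{x = 0\},$$
with $t \in \C^\times$ scaling the fibres by $t^{-2}$. The trace pairing identifies $X_a = \Hom(V/S,S)\{2\}$ with $\Omega^1_{G_a}\{2\}$. Let $P_{ab} \subset G_a \times G_b$ be the flag variety of nested pairs $(S,S')$. Let $C_{ab} \subset X_a \times X_b$ be the locus where $(S,S') \in P_{ab}$ and $\zeta = \zeta'$. It is a vector bundle over $P_{ab}$, equal to $\Hom(V/S',S)\{2\}$ if $a \le b$.

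Let $\bH = \Hom(V,\C^m)\{2\}$. A pair $(\zeta,j) \in \End(V) \times \bH$ is \emph{stable} if $\ker j$ contains no non-zero $\zeta$-invariant subspace. Let $U_a \subset X_a \times \bH$ and $\tU_a \subset \tX_a \times \bH$ be the open sets of stable points.

\begin{Lemma}\label{lem:quotient}
The frame bundles of $L_2/L_0$ over $\tY_a$, $Y_a$ and $W_{ab}$ are $GL_N \times \C^\times$-equivariantly isomorphic to $\tU_a$, $U_a$ and the stable part of $C_{ab} \times \bH$. Under these isomorphisms $L_2/L_0$, $L_1/L_0$ and $z$ become $V$, $S$ and $\zeta$.
\end{Lemma}
\begin{proof}
Expand elements of $\C(z)^m/L_0$ in powers of $z^{-1}$. A frame $\iota : V \to L_2/L_0$ determines $S = \iota^{-1}(L_1/L_0)$, $\zeta = \iota^{-1} z \iota$ and the map $j$ sending $v$ to the coefficient of $z^{-1}$ in $\iota(v)$. Then
$$\iota(v) = \sum_{i \ge 0} j(\zeta^i v) z^{-i-1} = j\big((z-\zeta)^{-1}v\big).$$
Conversely, for any $(\zeta,j)$ this formula defines a map $V \to \C(z)^m/L_0$ which intertwines $\zeta$ with $z$, and which is injective exactly when $(\zeta,j)$ is stable. The two constructions are algebraic and mutually inverse. Replacing $\iota$ by $t \cdot \iota$ multiplies both $\zeta$ and $j$ by $t^{-2}$.
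\end{proof}

Let $M_{ab} = (U_a \times_\bH U_b)/GL_N$ and $M_{abc} = (U_a \times_\bH U_b \times_\bH U_c)/GL_N$. The variety $M_{ab}$ is open in a bundle over $Y_a$ with fibre $X_b$, so it is smooth over $Y_a$, and by symmetry over $Y_b$. Its subvariety $\{\zeta = \zeta'\}$ is closed in a Grassmannian bundle over $Y_a$, hence projective.

Call a bounded complex of $GL_N \times \C^\times$-equivariant coherent sheaves on $X_a \times X_b$ \emph{admissible} if it is exact away from $\{\zeta = \zeta'\}$. Given such a complex $\sP$, pull it back to $U_a \times_\bH U_b$, descend it to $M_{ab}$ and push it forward to $Y_a \times Y_b$. This defines an exact functor $\sP \mapsto \Psi(\sP) \in D(Y_a \times Y_b)$ on the admissible objects of the equivariant derived category. By Lemma \ref{lem:quotient}, $\Psi$ takes a line bundle on $C_{ab}$ to the corresponding line bundle on $W_{ab}$. All of this applies equally with $\tX$ and $\tY$ in one of the two factors, where we also require the support to lie in $\{x=0\}$.

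\begin{Lemma}\label{lem:transfer}
If $\sP$ and $\sQ$ are admissible on $X_a \times X_b$ and $X_b \times X_c$, then $\Psi(\sQ) * \Psi(\sP) \cong \Psi(\sQ * \sP)$. The same holds with $\tX_b$ in place of $X_b$.
\end{Lemma}
\begin{proof}
The map $M_{ab} \times M_{bc} \to Y_b \times Y_b$ is smooth and the preimage of the diagonal is $M_{abc}$. By base change, $\Psi(\sQ) * \Psi(\sP)$ is the pushforward of $\sP \otimes \sQ$ along $M_{abc} \to M_{ac} \to Y_a \times Y_c$. Now $U_a \times_\bH U_b \times_\bH U_c$ is open in $(U_a \times_\bH U_c) \times X_b$. It contains the support of $\sP \otimes \sQ$, because the three endomorphisms agree on this support and stability depends only on $(\zeta,j)$. So by flat base change the pushforward to $M_{ac}$ is the descent of the pullback of $\sQ * \sP$. The argument for $\tX_b$ is identical.
\end{proof}

\subsection{Koszul complexes}

A map $\varphi : A \to B$ of vector bundles on a variety $P$ gives a section of $B$ over the total space of $A$. Let $\Kos(\varphi) = [\dots \to \wedge^2 B^\vee \to B^\vee \to \sO_A]$ be its Koszul complex, with $\sO_A$ in degree zero.

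\begin{Lemma}\label{lem:koszul}
(a) A quasi-isomorphism from $\varphi : A \to B$ to $\varphi' : A' \to B'$, with first component $q : A \to A'$, induces a quasi-isomorphism $\Kos(\varphi') \to q_* \Kos(\varphi)$.

(b) If $\varphi$ has constant rank, then $\sH^{-s}(\Kos(\varphi)) \cong \sO_{\ker \varphi} \otimes \wedge^s(\coker \varphi)^\vee$.
\end{Lemma}
\begin{proof}
As a sheaf of dg algebras on $P$, $\Kos(\varphi)$ is the graded symmetric algebra $\Sym F$ of the complex $F = [B^\vee \to A^\vee]$ placed in degrees $-1,0$. In characteristic zero $\Sym$ preserves homotopy equivalences. In (a) the dual map $F' \to F$ is locally a homotopy equivalence. In (b) $F$ is locally homotopy equivalent to its cohomology, so the natural map $\Sym \sH^*(F) \to \sH^*(\Sym F)$ is an isomorphism.
\end{proof}

Both maps are canonical, so they respect group actions.

\subsection{Kernels from differential forms}

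By a \emph{correspondence} we mean a smooth projective $GL_N$-variety $P$, with trivial $\C^\times$ action, together with an equivariant map $P \to G_a \times G_b$. This map need not be an embedding. Let
$$\pi : \hat{P} := P \times_{G_a \times G_b} (X_a \times X_b) \longrightarrow X_a \times X_b$$
be the projection. Thus $\hat{P}$ is the total space of the bundle $X_a \oplus X_b$ on $P$. Define
$$\theta : X_a \oplus X_b \to \Omega^1_P\{2\}$$
by sending $(\zeta,\zeta')$ to the pullback of the covector $\zeta$ minus the pullback of $\zeta'$. On $\hat{P}$ we obtain a complex, starting in degree zero,
$$\Omega_\theta(P) := \big[ \sO \xrightarrow{\theta \wedge} \Omega^1_P\{2\} \xrightarrow{\theta \wedge} \Omega^2_P\{4\} \to \cdots \big].$$
Contraction of top forms with polyvectors gives an isomorphism
\begin{equation}\label{eq:selfdual}
\Omega_\theta(P) \la \dim P \ra \cong \Kos(\theta) \otimes \omega_P\{\dim P\}.
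\end{equation}
The value of $\theta(\zeta,\zeta')$ on the vector field of $\xi \in \mathfrak{gl}_N$ is $\tr((\zeta-\zeta')\xi)$. So $\theta$ can vanish only where $\zeta = \zeta'$, and $\pi_* \Omega_\theta(P)$ is admissible. We define
$$K(P) := \Psi\big(\Lambda_{ab} \otimes \pi_* \Omega_\theta(P)\big) \in D(Y_a \times Y_b),$$
where $\Lambda_{ab}$ is the line bundle $\det(S)^{a-N} \otimes \det(V/S')^b \{-d_a\}$ on $G_a \times G_b$. Since $\omega_{G_b} = \det(S)^{N-b} \otimes \det(V/S)^{-b}$, we have
\begin{equation}\label{eq:Lambda}
\Lambda_{ab} \otimes \Lambda_{bc} \cong \Lambda_{ac} \otimes \omega_{G_b}^{-1}\{-d_b\}, \qquad
\Lambda_{ab} \otimes \Lambda_{ba} \cong \omega_{G_a \times G_b}^{-1}\{-d_a-d_b\}
\end{equation}
on $G_a \times G_b \times G_c$ and on $G_a \times G_b$ respectively. Finally, put
$$\sK_{ab} := K(P_{ab}) \la \dim P_{ab} \ra, \qquad \sL_{ab} := \Lambda_{ab} \otimes \omega_{P_{ab}}\{\dim P_{ab}\}.$$

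\begin{Lemma}\label{lem:kernels}
We have $\sK_{ab} \cong \Psi(\sO_{C_{ab}} \otimes \sL_{ab}) = \sO_{W_{ab}} \otimes \sL_{ab}$. Consequently $\sK_{k,k+r} \cong \sF^{(r)}(k,l)$ and $\sK_{k+r,k} \cong \sE^{(r)}(k,l)$, and in particular $\sK_{kk} \cong \sO_\Delta$.
\end{Lemma}
\begin{proof}
Since $P_{ab}$ is embedded in $G_a \times G_b$, the map $\theta$ is surjective. Since $GL_N$ acts transitively on $P_{ab}$, its kernel is $\{\zeta=\zeta'\}$. So we have an exact sequence
\begin{equation}\label{eq:conormal}
0 \to C_{ab} \to X_a \oplus X_b \xrightarrow{\theta} \Omega^1_{P_{ab}}\{2\} \to 0,
\end{equation}
and $\Kos(\theta)$ resolves $\sO_{C_{ab}}$. The first claim now follows from (\ref{eq:selfdual}).

For $S \subset S'$ of dimensions $k$ and $k+r$, let $\alpha,\beta,\gamma$ be the determinants of $S$, $S'/S$ and $V/S'$. The flag variety has dimension $d_k + r(l-r) = d_{k+r} + rk$ and canonical bundle $\alpha^l \beta^{l-k-r} \gamma^{-k-r}$, while
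$$\Lambda_{k,k+r} = \alpha^{-l}\gamma^{k+r}\{-d_k\}, \qquad \Lambda_{k+r,k} = (\alpha\beta)^{r-l}(\beta\gamma)^k\{-d_{k+r}\}.$$
Hence $\sL_{k,k+r} = \beta^{l-k-r}\{r(l-r)\}$ and $\sL_{k+r,k} = \alpha^r\gamma^{-r}\{rk\}$, as required.
\end{proof}

\begin{Proposition}\label{prop:conv}
For any $a,b,c$, let $P = P_{ab} \times_{G_b} P_{bc}$, viewed as a correspondence over $G_a \times G_c$. Then $\sK_{bc} * \sK_{ab} \cong K(P)\la \dim P \ra$.
\end{Proposition}
\begin{proof}
By Lemmas \ref{lem:transfer} and \ref{lem:kernels} we may convolve $\sO_{C_{ab}} \otimes \sL_{ab}$ with $\sO_{C_{bc}} \otimes \sL_{bc}$ and then apply $\Psi$. We restrict to the diagonal in two steps,
$$X_b \subset X_b \times_{G_b} X_b \subset X_b \times X_b.$$
The map $C_{ab} \times C_{bc} \to G_b \times G_b$ is smooth. So the restriction to the middle term is transverse, and it cuts out the total space of $C_{ab} \oplus C_{bc}$ over the smooth variety $P$. The diagonal in the middle term is the zero locus of the difference of the two vectors. Restricting to it therefore amounts to tensoring with the Koszul complex of
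$$\delta : C_{ab} \oplus C_{bc} \to X_b, \qquad (\zeta,\zeta') \mapsto \zeta - \zeta'.$$
By (\ref{eq:Lambda}) we have $\sL_{ab} \otimes \sL_{bc} \cong \Lambda_{ac} \otimes \omega_P\{\dim P\}$ on $P$. Thus
\begin{equation}\label{eq:conv}
\sK_{bc} * \sK_{ab} \cong \Psi \, \pi_* q_* \big( \Kos(\delta) \otimes \Lambda_{ac} \otimes \omega_P\{\dim P\} \big),
\end{equation}
where $q(\zeta,\zeta') = (\zeta,\zeta')$ is the left arrow in the commutative square
$$\begin{CD}
C_{ab} \oplus C_{bc} @>{\delta}>> X_b \\
@V{q}VV @VV{\text{pullback}}V \\
X_a \oplus X_c @>{\theta}>> \Omega^1_P\{2\}
\end{CD}$$
of bundles on $P$. The total complex of this square is
$$0 \to C_{ab} \oplus C_{bc} \to X_a \oplus X_b \oplus X_c \to \Omega^1_P\{2\} \to 0.$$
By (\ref{eq:conormal}) this is, up to signs and the twist $\{2\}$, the conormal sequence of the transverse intersection $P = (P_{ab} \times G_c) \cap (G_a \times P_{bc})$ in $G_a \times G_b \times G_c$. So it is exact, and Lemma \ref{lem:koszul}(a) gives $q_* \Kos(\delta) \cong \Kos(\theta)$. Now use (\ref{eq:selfdual}).
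\end{proof}

Note that the rank of $\delta$ is allowed to jump in this argument. This is why the excess intersection in $\sE * \sF$ needs no further attention.

\subsection{Grassmannian bundles and blow-ups}

\begin{Lemma}\label{lem:bundle}
Let $P'$ be a correspondence, and let $f : P \to P'$ be the bundle of $r$-planes in a $GL_N$-equivariant vector bundle of rank $n$. Then
$$K(P)\la \dim P \ra \cong K(P')\la \dim P' \ra \otimes H^\star(\bG(r,n)).$$
\end{Lemma}
\begin{proof}
This is the Leray--Hirsch argument. The groups $H^i(\bG(r,n),\Omega^e)$ vanish for $i \ne e$, and the remaining ones are spanned by monomials in the Chern classes of the tautological bundle. Choose such monomials $c_\nu \in H^{e_\nu}(P,\Omega^{e_\nu}_P)$ which restrict to a basis on the fibres. They are invariant and $GL_N \times \C^\times$ is reductive, so they are morphisms $\sO_P \to \Omega^{e_\nu}_P[e_\nu]$ in the equivariant derived category. Pulling forms back and multiplying them by the $c_\nu$ gives maps
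\begin{equation}\label{eq:LH}
\bigoplus_\nu \Omega_{P'}^{i-e_\nu}[-e_\nu] \longrightarrow f_* \Omega^i_P.
\end{equation}
These are isomorphisms, by the K\"unneth formula over affine open sets on which the vector bundle is trivial.

Pullback and right multiplication commute with $\theta \wedge$. So the same recipe defines a morphism
$$\bigoplus_\nu \Omega_\theta(P')\la -2e_\nu \ra \longrightarrow f_* \Omega_\theta(P)$$
on $\hat{P}'$, compatible with the finite filtrations by the degree of forms. Its graded pieces are the pullbacks of (\ref{eq:LH}) along the flat map $\hat{P}' \to P'$, up to shifts. Hence it is an isomorphism.
\end{proof}

For a smooth closed subvariety $Z \subset P$, let $\Omega^i_{P,Z}$ be the kernel of the surjection $\Omega^i_P \to \Omega^i_Z$. If $P$ is a correspondence and $Z$ is $GL_N$-invariant, these kernels form a subcomplex $\Omega_\theta(P,Z) \subset \Omega_\theta(P)$ with quotient $\Omega_\theta(Z)$. Using it in place of $\Omega_\theta(P)$ defines a kernel $K(P,Z)$, which sits in an exact triangle
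\begin{equation}\label{eq:pair}
K(P,Z) \to K(P) \to K(Z).
\end{equation}

\begin{Lemma}\label{lem:blowup}
Suppose $Z$ has codimension $c \ge 1$, and let $f : Q \to P$ be the blow-up along $Z$, with exceptional divisor $E$. Then $K(P,Z) \cong K(Q,E)$.
\end{Lemma}
\begin{proof}
Pullback of forms gives a morphism $\Omega_\theta(P,Z) \to f_* \Omega_\theta(Q,E)$. As in the previous proof, it suffices to show that each $\Omega^i_{P,Z} \to f_* \Omega^i_{Q,E}$ is an isomorphism. This is \'etale local on $P$, so we may take $P = \bA^c \times Z$. Both sides are then external products with the forms on $Z$, so we may assume that $Z$ is the origin of $\bA^c$.

In a chart of $Q$ where $f(t,u_2,\dots,u_c) = (t,tu_2,\dots,tu_c)$, the sheaf $\Omega^i_{Q,E}$ has a basis consisting of the $i$-forms $dt \wedge du_I$ and $t\,du_J$. The subsheaf $f^*\Omega^1_P \subset \Omega^1_Q$ has basis $dt, t\,du_2, \dots, t\,du_c$, so $f^*\Omega^i_P$ has a basis consisting of the $t^{i-1}dt \wedge du_I$ and $t^i du_J$. Therefore
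$$\Omega^i_{Q,E} = f^*\Omega^i_P \otimes \sO_Q((i-1)E) \qquad \text{for } 0 \le i \le c.$$
For $i=0$ the pushforward is the ideal of the origin, which is $\Omega^0_{P,Z}$. For $1 \le i \le c$ we have $f_*\sO_Q((i-1)E) = \sO_P$, because $f_*\sO_Q = \sO_P$ and $\sO_E(sE) = \sO_{\p^{c-1}}(-s)$ has no cohomology for $0<s<c$. So in this range the pushforward is $\Omega^i_P = \Omega^i_{P,Z}$.
\end{proof}

\section{Properties of the functors}\label{sec:proofs}

We now verify conditions (ii)--(v) of section \ref{se:def}, using the notation $\sK_{ab}$ for both the $\sE$s and the $\sF$s.

\subsection{Adjunctions}

\begin{Proposition}\label{prop:adj}
We have $(\sK_{ab})_R \cong \sK_{ba}\la d_a - d_b \ra$ and $(\sK_{ab})_L \cong \sK_{ba}\la d_b - d_a \ra$.
\end{Proposition}
\begin{proof}
We compute with the quotients of Lemma \ref{lem:quotient}. Let $e = \dim \bH - \dim GL_N$ and let $\kappa$ be the line bundle obtained by descending $\omega_\bH$. The adjoint representation of $GL_N$ has trivial determinant, and the total space of a bundle $A$ on $P$ has canonical bundle $\omega_P \otimes \det A^\vee$. Using (\ref{eq:conormal}) and (\ref{eq:Lambda}) for the second line, we find
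\begin{align*}
\omega_{Y_b} &\cong \kappa\{-2d_b\}, & \dim Y_b &= 2d_b + e, \\
\omega_{W_{ab}} &\cong \kappa \otimes \sL_{ab} \otimes \sL_{ba}\{-d_a-d_b\}, & \dim W_{ab} &= d_a+d_b+e.
\end{align*}
By duality for $W_{ab} \subset Y_a \times Y_b$, the kernel $(\sK_{ab})_R$ is the pushforward from $W_{ab}$ of
$$\sL_{ab}^{-1} \otimes \omega_{W_{ab}} \otimes \omega_{Y_b}^{-1}[\dim W_{ab} - \dim Y_b] \cong \sL_{ba}\la d_a - d_b \ra.$$
For the left adjoint, replace $Y_b$ by $Y_a$.
\end{proof}

\subsection{Composition of $\sE$s or $\sF$s}

\begin{Proposition}\label{prop:comp}
If $b$ lies between $a$ and $c$, then
$$\sK_{bc} * \sK_{ab} \cong \sK_{ac} \otimes H^\star(\bG(|a-b|,|a-c|)).$$
\end{Proposition}
\begin{proof}
Forgetting the middle subspace makes $P_{ab} \times_{G_b} P_{bc}$ a Grassmannian bundle over $P_{ac}$. Apply Proposition \ref{prop:conv} and Lemma \ref{lem:bundle}.
\end{proof}

\begin{Proposition}\label{prop:deformed}
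Let $a = b+1$ and $c = b-1$, and let $i_{12}$, $i_{23}$ be induced by $Y_b \subset \tY_b$. There is an exact triangle
$$\sK_{ac}[2]\{-3\} \to i_{23*}\sK_{bc} * i_{12*}\sK_{ab} \to \sK_{ac}[-1]\{1\}.$$
\end{Proposition}
\begin{proof}
Here $P = P_{ab} \times_{G_b} P_{bc}$ consists of flags $S_1 \subset S_2 \subset S_3$ of dimensions $b-1,b,b+1$. It is a $\p^1$ bundle $f : P \to P_{ac}$, and $\Lambda_{ac} \otimes \omega_P\{\dim P\} = \sL_{ac} \otimes \omega_f\{1\}$. The derivation of (\ref{eq:conv}) applies unchanged with the vector bundle $\tX_b$ in place of $X_b$. It shows that the convolution is
$$\Psi\, \pi_* q_* \big(\Kos(\tilde\delta) \otimes \sL_{ac} \otimes \omega_f\{1\}\big),$$
where $\tilde\delta$ is the difference map
$$\tilde\delta : \Hom(V/S_3,S_2)\{2\} \oplus \Hom(V/S_2,S_1)\{2\} \longrightarrow \tX_b.$$
The kernel of $\tilde\delta$ is $\Hom(V/S_3,S_1)\{2\} = f^*C_{ac}$, and $\pi q$ restricts on it to the $\p^1$ bundle $f^*C_{ac} \to C_{ac}$. The image of $\tilde\delta$ is defined by $x=0$ and $\zeta S_3 \subset S_1$. So sending $\zeta$ to the map it induces on $S_3/S_1$ identifies the cokernel with
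$$B := \Hom(S_3/S_1,S_2/S_1)\{2\}.$$
By Lemma \ref{lem:koszul}(b), $\Kos(\tilde\delta)$ is an iterated extension of the objects $\wedge^s B^\vee[s]$ on $f^*C_{ac}$, for $s=0,1,2$. We have $\det B = \omega_f\{4\}$, and $\omega_f \otimes B^\vee$ is $\sO(-1)^{\oplus 2}$ on the fibres of $f$. Hence
$$f_*\big(\omega_f\{1\} \otimes \wedge^s B^\vee[s]\big) \cong
\begin{cases}
\sO[-1]\{1\} & \text{if } s=0, \\
0 & \text{if } s=1, \\
\sO[2]\{-3\} & \text{if } s=2.
\end{cases}$$
Tensoring with $\sL_{ac}$ and applying $\Psi$ gives the triangle.
\end{proof}

\subsection{The commutator relation}

Fix $k+l=N$ with $k,l \ge 0$, let $\lambda = l-k$, and put $\sK_\pm := \sK_{k \pm 1,k} * \sK_{k,k \pm 1}$. By Lemma \ref{lem:kernels},
$$\sK_+ = \sE(\lambda-1) * \sF(\lambda-1), \qquad \sK_- = \sF(\lambda+1) * \sE(\lambda+1).$$

\begin{Proposition}\label{prop:comm}
If $\lambda \ge 0$ then $\sK_+ \cong \sK_- \oplus \sO_\Delta \otimes H^\star(\p^{\lambda-1})$. If $\lambda \le 0$ then $\sK_- \cong \sK_+ \oplus \sO_\Delta \otimes H^\star(\p^{-\lambda-1})$.
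\end{Proposition}
\begin{proof}
By Proposition \ref{prop:conv} we have $\sK_\pm \cong K(P_\pm)\la n \ra$, where $n = d_k+N-1$ and
\begin{align*}
P_+ &= \{(S,T,S') \in G_k \times G_{k+1} \times G_k : S, S' \subset T\}, \\
P_- &= \{(S,R,S') \in G_k \times G_{k-1} \times G_k : R \subset S, S'\}.
\end{align*}
If $k=0$ or $l=0$, then one of these is empty and the other is a $\p^{N-1}$ over the point $P_{kk}$, so the claim is Lemma \ref{lem:bundle}. Assume from now on that $k,l \ge 1$.

{\bf Step 1: two triangles.} Let $Z_\pm \subset P_\pm$ be the locus $S=S'$. Then $Z_+$ is a $\p^{l-1}$ bundle over $P_{kk}$ and has codimension $k$, while $Z_-$ is a $\p^{k-1}$ bundle and has codimension $l$. By Lemma \ref{lem:bundle},
\begin{equation}\label{eq:B}
\sB_\pm := K(Z_\pm)\la n \ra \cong \sO_\Delta\la N-1 \ra \oplus \sO_\Delta \la N-3 \ra \oplus \dots \oplus \sO_\Delta\la 1 \mp \lambda \ra.
\end{equation}

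Let $Q = \{R \subset S,S' \subset T\}$ and let $E \subset Q$ be the divisor $S=S'$. The subvariety $Z_+ \subset P_+$ is the transverse zero locus of the map $S \to T/S'$, a section of a bundle of rank $k$. A point of $Q$ over a given point of $P_+$ is a hyperplane $R \subset S$ killed by this map, that is, a line in $\Hom(S,T/S')$ containing the section. So $Q$ is the blow-up of $P_+$ along $Z_+$. In the same way $Z_- \subset P_-$ is the transverse zero locus of $S/R \to V/S'$, and $T/S'$ is a line containing the image of this map. So $Q$ is also the blow-up of $P_-$ along $Z_-$. In both cases the exceptional divisor is $E$.

Put $\sJ = K(Q,E)\la n \ra$. Lemma \ref{lem:blowup} and (\ref{eq:pair}) give exact triangles
$$\sJ \xrightarrow{u_+} \sK_+ \to \sB_+, \qquad \sJ \xrightarrow{u_-} \sK_- \to \sB_-.$$

{\bf Step 2: a vanishing.} Since $d_k - d_{k \pm 1} = 1 \mp \lambda$, Proposition \ref{prop:adj} gives $\sK_\pm \cong (\sK_{k,k\pm1})_R * \sK_{k,k\pm1}\la \pm\lambda - 1 \ra$. The kernel $\sK_{k,k\pm1}$ is a sheaf, and there are no negative Exts between sheaves. So by (\ref{eq:adj}),
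\begin{equation}\label{eq:vanish}
\Hom(\sO_\Delta, \sK_\pm[i]\{e\}) = 0 \qquad \text{for all } i \le \mp\lambda \text{ and all } e.
\end{equation}

{\bf Step 3: splitting.} Each summand $\sO_\Delta\la s \ra$ of $\sB_\mp$ has $1-s \le \mp\lambda$, so (\ref{eq:vanish}) gives $\Hom(\sB_\mp[-1],\sK_\pm) = 0$. Hence each of $u_+$ and $u_-$ factors through the other: there are maps
$$g : \sK_- \to \sK_+, \quad h : \sK_+ \to \sK_- \qquad \text{with} \qquad gu_- = u_+, \quad hu_+ = u_-.$$
Suppose $\lambda \ge 0$. Since $(hg-1)u_- = 0$, the map $hg-1$ factors through a map $\sB_- \to \sK_-$. The summands $\sO_\Delta\la s \ra$ of $\sB_-$ have $-s \le \lambda$, so this map is zero by (\ref{eq:vanish}). Thus $hg=1$, and there is a decomposition $\sK_+ \cong \sK_- \oplus \sP$ under which $u_+ = (u_-,0)$.

Taking cones gives $\sB_+ \cong \sB_- \oplus \sP$. The category $D(Y_k \times Y_k)$ is idempotent complete with finite dimensional $\Hom$ spaces, so it is Krull--Schmidt and we may cancel $\sB_-$. By (\ref{eq:B}) what remains is
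$$\sP \cong \sO_\Delta\la \lambda-1 \ra \oplus \sO_\Delta \la \lambda-3 \ra \oplus \dots \oplus \sO_\Delta\la 1-\lambda \ra = \sO_\Delta \otimes H^\star(\p^{\lambda-1}).$$
For $\lambda \le 0$, exchange the roles of $+$ and $-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The varieties $Y(k,l)$ are projective and the kernels are sheaves, which gives (i) and (vii). By Lemma \ref{lem:kernels} we have $\sE^{(r)}(\lambda) = \sK_{k+r,k}$ and $\sF^{(r)}(\lambda) = \sK_{k,k+r}$ for $\lambda = l-k-r$. Since $d_{k+r} - d_k = r\lambda$, condition (ii) is Proposition \ref{prop:adj}. Propositions \ref{prop:comp} and \ref{prop:comm} give (iii) and (iv) in the stronger form stated in the theorem. Condition (v) follows by taking cohomology sheaves in Proposition \ref{prop:deformed}.

For (vi), write $Y(\lambda) = Y_k$. The set $I_r$ is the projection of $W_{k,k+r}$ in the case $k \ge l$, and of $W_{k,k-r}$ in the case $k \le l$. The fibres of $C_{k,k+r}$ consist of all maps $\zeta : \C^{l-r} \to \C^k$, and those of $C_{k,k-r}$ consist of all maps $\zeta : \C^l \to \C^{k-r}$. So by Lemma \ref{lem:quotient}, the rank of $z$ on $L_2/L_0$ is at most $\min(k,l)-r$ at every point of $I_r$. If $I_r$ is non-empty, this bound is attained, because the stable locus is then open and dense in $C_{k,k\pm r} \times \bH$. Hence $I_r \not\subset I_{r'}$ for $r' > r$.
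\end{proof}

\end{document}
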